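\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{proposition}{\textbf{Proposition}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pout}{p_{\mathrm{out}}^{(m)}}

\begin{document}

\title{A Counting Proof of the Upper Bound on Multi-hop
Transmission Capacity with Dynamic Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Chen and Andrews
that the end-to-end outage probability of dynamic routing over Poisson
relays is at least $\exp(-\E(N_m))$, where $N_m$ is the number of
working routes with $m$ relays. The proof removes working routes one at
a time until none is left, and counts the possible outcomes. It needs no
correlation inequality, discretization or coupling, and it allows
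interference that is correlated across links and time slots. For
independent links, the same count gives the exact ratio between the
probability that no route works and its bound. The closed-form upper
bound on transmission capacity then follows from a convolution of
Gaussian densities. The extension to retransmissions is false as
originally stated; we give a counterexample and a corrected bound.
\end{abstract}

\section{Introduction}

A source in a wireless network with randomly placed relays usually has
many routes to its destination, and dynamic routing can succeed as long
as one of them works. The probability that all of them fail is hard to
compute, because routes share relays and interferers. The expected
number of working routes is much easier to find. Chen and Andrews
\cite{CA} connected the two quantities by the inequality
\begin{equation}\label{eq:intro}
\pout\ \ge\ \exp(-\E(N_m)),
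\end{equation}
and inverted it to bound the transmission capacity \cite{WYAV} of a
multi-hop network. In this paper we show that (\ref{eq:intro}) follows
from a simple observation: every finite pool of relays splits into some
disjoint working routes and a remainder that contains no working route.

\subsection{Related Work and Motivation}

The proof in \cite{CA} represents a route as a point of
$\mathbb{R}^{2m}$, cuts that space into small cubes, and approximates
the probability that a cube holds no working route. It combines the
cubes by the Harris--FKG inequality and lets their size tend to zero.
This is a continuum version of the lower bound that accompanies Janson's
inequality \cite[Ch.~8]{AS}, and much of the work lies in the
correlation inequality.

A second approach uses size biasing. Pianoforte and Schulte
\cite[Cor.~2.7]{PS} show that a count $X$ satisfies
$\PP(X=0)\ge e^{-\E(X)}$ if it has a size-biased version $X^s\ge X+1$.
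For counts of tuples in a Poisson process, the Mecke formula
\cite[Ch.~4]{LP} supplies such a coupling. Their proof rests on a
monotonicity property of the solution of the Chen--Stein equation. That
step can be replaced by a differential inequality for a generating
function, in the manner of \cite{AB}, but the coupling is still needed.

The closest antecedent of our argument is the method of maximal disjoint
families, due to Spencer \cite{Sp} and Erd\H{o}s and Tetali \cite{ET};
see \cite[Sec.~8.4]{AS}. There, an upper bound on the probability that a
remainder is empty is used to show that maximal families of atypical
size are unlikely. We use the count in the opposite direction. Some
maximal family always exists, so an empty remainder cannot be too
unlikely. The Poisson summation involved is the one that proves the
multivariate Mecke formula, and we write it out in full. We are not aware
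of an earlier proof of (\ref{eq:intro}) along these lines.

The mean $\E(N_m)$ is computed in \cite{CA} from volumes of ellipsoids
and tridiagonal determinants. Without a distance constraint, it was also
obtained by Kartun-Giles and Kim \cite{KK} through successive Gaussian
integrals, and Privault \cite{Pr} treats higher moments. We claim no
novelty for the Gaussian integral used below.

\subsection{Contributions and Organization}

The contributions are as follows.

(1) We prove (\ref{eq:intro}) for every $m$, for general per-hop success
probabilities and for any feasible region (Theorem~\ref{thm:main}). The
proof consists of one expected count, followed by Jensen's inequality to
average over the interference.

(2) We rederive the expected number of routes under a distance
constraint (Lemma~\ref{lem:mean}) and the single-transmission capacity
bound of \cite{CA} (Corollary~\ref{cor:cap}), with the same constants.

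(3) We correct the retransmission results of \cite{CA}
(Lemma~\ref{lem:retx} and Corollary~\ref{cor:cap}). The corrected
capacity bound also covers a budget on the total number of attempts, for
which \cite{CA} gives no closed form.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:main}
states the results. Section~\ref{sec:disc} discusses tightness and gives
the counterexample. The appendices contain the complete proofs of the
theorem and the lemmas. Statement numbers in \cite{CA} and \cite{PS}
refer to the arXiv texts.

\section{Models and Preliminaries}\label{sec:model}

\subsection{Models and Assumptions}

We use the model and notation of \cite{CA}. A typical source and its
destination lie at distance $R>0$ in the plane. Active transmitters have
density $\lambda_t=\gamma\lambda$, with $\gamma\in(0,1)$ fixed. The
relays form a homogeneous Poisson process of density
$\tilde\lambda=(1-\gamma)\lambda$, independent of the interferers.

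Fix $m\ge1$. A \emph{route} is an ordered list of $m$ distinct relays.
It is a \emph{potential route} if it lies in the feasible region of the
protocol and can carry the packet over all $m+1$ hops. Let $N_m$ be the
number of potential routes. The outage probability of any routing
strategy with $m$ relays satisfies $\pout\ge\PP(N_m=0)$.

The following description makes precise how the channels enter.
\begin{itemize}
\item[(A1)] There is a random \emph{environment} $W$, independent of the
relay positions.
\item[(A2)] Each ordered list of at most $m$ distinct relays carries a
random \emph{mark}. The marks are independent of one another, of $W$ and
of the positions. Lists of equal length have identically distributed
marks.
\item[(A3)] Whether a route is potential is a fixed measurable function
of $W$, the positions of its own relays, and the marks of lists made
from those relays.
\end{itemize}
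In the signal-to-interference model with i.i.d.\ fading, $W$ records the
interferer positions in all subslots and their gains to the destination.
The mark of a relay records its gains from the source, from the
interferers and to the destination. The mark of a pair records the gains
between its two relays. Thus different hops and routes may be dependent
through common interferers. The idealized model of \emph{independent
links} has a constant $W$, and the marks decide the state of each link.

Write $g_m(Z_m)$ for the probability that relays placed at
$Z_m\in\mathbb{R}^{2m}$ form a potential route. If a session occupies $k$
subslots, the transmission capacity at outage level $\epsilon\in(0,1)$ is
\[
T_m(\epsilon)=(1-\epsilon)\,
\sup\bigl\{\lambda_t/k:\ \pout\le\epsilon\bigr\},
\qquad \sup\emptyset=0 .
\]

\subsection{Per-Hop Success Probability}

Theorem~\ref{thm:main} needs only (A1)--(A3). The closed forms use one
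more assumption, also taken from \cite{CA}.
\begin{itemize}
\item[(A4)] Along a fixed route, different subslots are independent, and
a hop of length $r$ can be decoded in a given subslot with probability
$g_0(r)=G\exp(-\lambda_tKr^2)$.
\end{itemize}
Here $G,K>0$ depend on the channel model. For example, Rayleigh fading
gives this form with $G=1$ \cite{BBM}. We denote the hop lengths by
$r_1,\dots,r_{m+1}$, and put
\[
d_m=\sum_{i=1}^{m+1}r_i^2,\qquad
\Lambda=\lambda_tK,\qquad
\kappa=\frac{G\pi\tilde\lambda}{\Lambda}
      =\frac{G\pi(1-\gamma)}{\gamma K},\qquad
\nu=\frac{G\kappa^m}{m+1}\exp\Bigl(-\frac{\Lambda R^2}{m+1}\Bigr).
\]
Under (A4), the feasible region is $\{d_m\le D_m\}$, where
$R^2/(m+1)\le D_m\le\infty$.

\section{Main Results}\label{sec:main}

We first bound the outage probability for general channels. We then
evaluate the bound under (A4) and solve for the contention density.

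\subsection{Outage Bound for General Channels}

\begin{theorem}[{\cite[Thm.~1]{CA}}]\label{thm:main}
Under (A1)--(A3),
\begin{equation}\label{eq:main}
\pout\ \ge\ \PP(N_m=0)\ \ge\ \exp(-\E(N_m)),
\qquad\text{where}\quad
\E(N_m)=\tilde\lambda^m\int_{\mathbb{R}^{2m}}g_m(Z_m)\,dZ_m .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Call a set of potential routes a \emph{maximal family} if no two of them
share a relay and the relays left over contain no potential route. In a
bounded region with a fixed environment, there is always at least one
maximal family, and their expected number is exactly
$e^{\E(N_m)}\,\PP(N_m=0)$. Appendix~\ref{app:main} gives the full proof.
\end{IEEEproof}

\subsection{Outage Bound for Exponential-Form Success Probability}

It remains to evaluate the integral in (\ref{eq:main}). We begin with
one transmission per hop.

\begin{lemma}[{\cite[Lemma~1]{CA}}]\label{lem:mean}
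Assume (A1)--(A4) and a single transmission per hop. If $D_m=\infty$,
then $\E(N_m)=\nu$. Otherwise,
\[
\E(N_m)=\nu\Bigl(1-e^{-y}\sum_{i=0}^{m-1}\frac{y^i}{i!}\Bigr),
\qquad y=\Lambda\Bigl(D_m-\frac{R^2}{m+1}\Bigr).
\]
\end{lemma}

\begin{IEEEproof}
The integral is a convolution of $m+1$ Gaussian densities. See
Appendix~\ref{app:mean}.
\end{IEEEproof}

Two retransmission protocols are considered in \cite{CA}. In the
\emph{best-effort} protocol, hop $i$ is given $k_i$ subslots. In the
\emph{total-budget} protocol, each hop is repeated until it succeeds,
with at most $M\ge m+1$ attempts in all. For a vector
$\mathbf n=(n_1,\dots,n_{m+1})$ of positive integers, let
$|\mathbf n|=\sum_in_i$ and $s_{\mathbf n}=\sum_i1/n_i$. Each protocol
has the constants shown in Table~\ref{tab:prot}.

\begin{table}[ht]
\caption{Constants of the Transmission Protocols}\label{tab:prot}
\centering
\renewcommand{\arraystretch}{1.5}
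\begin{tabular}{lccc}
Protocol & $k$ & $C$ & $c_{\mathbf n}$\\ \hline
Single transmission & $m+1$ & $1$ & $\prod_i\binom{1}{n_i}$\\
Best effort & $\sum_ik_i$ & $\prod_ik_i$ & $\prod_i\binom{k_i}{n_i}$\\
Total budget & $M$ & $\binom{M}{m+1}$ & $\binom{M}{|\mathbf n|}$
\end{tabular}
\end{table}

\begin{lemma}\label{lem:retx}
Assume (A1)--(A4). For each protocol, $\E(N_m)\le C\nu$. If
$D_m=\infty$, the exact value is the finite sum
\begin{equation}\label{eq:exact}
\E(N_m)=\Bigl(\frac{\kappa}{G}\Bigr)^m\sum_{\mathbf n}
(-1)^{|\mathbf n|-m-1}\,c_{\mathbf n}\,
\frac{G^{|\mathbf n|}\exp(-\Lambda R^2/s_{\mathbf n})}
     {s_{\mathbf n}\prod_in_i}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The inequality is a union bound over the subslots in which the hops
succeed. See Appendix~\ref{app:retx}.
\end{IEEEproof}

Substituting either lemma into (\ref{eq:main}) gives a closed-form lower
bound on the outage probability.

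\subsection{Upper Bound on Transmission Capacity}

\begin{corollary}\label{cor:cap}
Assume (A1)--(A4). If $\epsilon\ge\exp(-CG\kappa^m/(m+1))$, then
\begin{equation}\label{eq:cap}
T_m(\epsilon)\ \le\ \frac{m+1}{k}\cdot\frac{1-\epsilon}{KR^2}
\Bigl(m\ln\kappa+\ln(CG)-\ln(m+1)-\ln\ln\frac1\epsilon\Bigr).
\end{equation}
For smaller $\epsilon$, no positive density meets the outage constraint.
\end{corollary}

\begin{IEEEproof}
If $\pout\le\epsilon$, then Theorem~\ref{thm:main} and
Lemma~\ref{lem:retx} give
\[
\ln\frac1\epsilon\ \le\ \E(N_m)\ \le\
\frac{CG\kappa^m}{m+1}\exp\Bigl(-\frac{\lambda_tKR^2}{m+1}\Bigr).
\]
Since $\kappa$ does not depend on $\lambda_t$, both claims follow by
taking logarithms and solving for $\lambda_t$.
\end{IEEEproof}

With a single transmission per hop, $C=1$ and $k=m+1$, and
(\ref{eq:cap}) is exactly the bound of \cite[Cor.~2(1)]{CA}.

\section{Discussion}\label{sec:disc}

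\textbf{Tightness of the Outage Bound.} The size of the gap in
(\ref{eq:main}) is left open in \cite{CA}. The count identifies it when
the environment is fixed.

\begin{proposition}\label{prop:gap}
Assume (A1)--(A3), with $W$ constant and $\E(N_m)<\infty$. If $F$ is the
number of maximal families, then
\[
\PP(N_m=0)=\E(F)\exp(-\E(N_m)).
\]
In particular, $\PP(N_m=0)=\exp(-\E(N_m))$ if and only if, almost surely,
no two potential routes share a relay.
\end{proposition}

\begin{IEEEproof}
Equation (\ref{eq:count}) in Appendix~\ref{app:main} is this identity
for the relays in a disc. A maximal family in one disc extends to a
maximal family in any larger disc. It can be recovered from the
extension by keeping the routes that lie in the smaller disc. Hence the
number of maximal families is nondecreasing in the radius. It equals $F$
once the disc contains all the finitely many potential routes, so
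monotone convergence gives the identity. Finally, every potential route
belongs to some maximal family. Thus $F=1$ exactly when the potential
routes are pairwise disjoint.
\end{IEEEproof}

\textbf{The Retransmission Statements.} The best-effort formula in
\cite[Lemma~2]{CA} differs from (\ref{eq:exact}). It has an extra factor
$m$, and $k_j$ appears in place of $n_j$ in the exponent. When all
$k_i=1$, it gives $m\nu$ instead of $\nu$.

The best-effort capacity bound \cite[Cor.~2(2)]{CA} is false. Take
independent links with $m=1$, $G=1$, $k_1=k_2=2$ and $D_1=\infty$, and
use a potential route whenever one exists. Choose $\gamma$ so that
$A=\kappa/\ln(1/\epsilon)>4$. Distinct one-relay routes are disjoint, so
$p_{\mathrm{out}}^{(1)}=\exp(-\E(N_1))$ by Proposition~\ref{prop:gap}.
Extra attempts cannot destroy a potential route, so
$\E(N_1)\ge\frac{\kappa}{2}e^{-\Lambda R^2/2}$ by Lemma~\ref{lem:mean}.
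The density with $\Lambda R^2=2\ln(A/2)$ therefore meets the outage
constraint. Together with (\ref{eq:cap}), this gives
\[
2\ln\frac A2\ \le\ \frac{4KR^2}{1-\epsilon}\,T_1(\epsilon)\ \le\ 2\ln(2A).
\]
The bound stated in \cite{CA} would make the middle term at most
$\ln(A/4)$, which is smaller than the left side.

\textbf{Limitations.} As in \cite{CA}, the relay pool is independent of
the interferers, and the closed forms depend on (A4). When the hops of a
route are correlated, Theorem~\ref{thm:main} still holds, but $g_m$ must
be computed for that model. Proposition~\ref{prop:gap} is an identity,
and estimating $\E(F)$ for large $m$ is a separate problem.

\appendices

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $N$ be the number of potential routes whose relays all lie in a disc
$B$. We first hold $W$ fixed, so that probabilities and expectations are
conditional on $W$.

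The number $n$ of relays in $B$ is Poisson with mean
$L=\tilde\lambda|B|$. Given $n$, we may label the relays $1,\dots,n$ and
take their positions to be independent and uniform in $B$. Let $p$ be
the probability that $m$ such relays, in a specified order, form a
potential route. Let $q_i$ be the probability that $i$ such relays
contain no potential route. Then
\[
\E(N)=p\,\E\bigl(n(n-1)\cdots(n-m+1)\bigr)=pL^m,
\qquad
\PP(N=0)=\sum_{i\ge0}e^{-L}\frac{L^i}{i!}\,q_i .
\]

Let $F_B$ be the number of maximal families among the relays in $B$.
Removing potential routes one at a time until none remains produces such
a family, possibly the empty one. Hence $F_B\ge1$.

From $n$ labels one can form $n!/(j!\,(n-jm)!)$ sets of $j$ disjoint
ordered $m$-tuples. Each set is a maximal family with probability
$p^jq_{n-jm}$, because by (A2) and (A3) the $j$ tuples and the remaining
relays involve disjoint collections of independent variables. Summing
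the nonnegative terms with $n=jm+i$ gives
\begin{equation}\label{eq:count}
\begin{aligned}
1\ \le\ \E(F_B)
&=\sum_{j\ge0}\sum_{i\ge0}
  e^{-L}\frac{L^{jm+i}}{(jm+i)!}\cdot\frac{(jm+i)!}{j!\,i!}\,p^jq_i\\
&=\sum_{j\ge0}\frac{(pL^m)^j}{j!}\ \sum_{i\ge0}e^{-L}\frac{L^i}{i!}\,q_i
\ =\ e^{\E(N)}\,\PP(N=0).
\end{aligned}
\end{equation}

Now average over $W$. By (\ref{eq:count}) and Jensen's inequality,
\[
\PP(N=0)\ \ge\ \E\bigl(e^{-\E(N\mid W)}\bigr)\ \ge\ e^{-\E(N)},
\qquad
\E(N)=L^m\,\E(p)=\tilde\lambda^m\int_{B^m}g_m(Z_m)\,dZ_m .
\]
As $B$ increases to the plane, $N$ increases to $N_m$ and the events
$\{N=0\}$ decrease to $\{N_m=0\}$. This proves (\ref{eq:main}).
\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:mean}}\label{app:mean}

For $u>0$, the function $(u/\pi)e^{-u|x|^2}$ is the density of a centered
planar Gaussian vector with variance $1/(2u)$ in each coordinate.
Variances add under convolution. The $m+1$ hop vectors sum to a fixed
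vector of length $R$, so for $u_1,\dots,u_{m+1}>0$,
\begin{equation}\label{eq:gauss}
\int_{\mathbb{R}^{2m}}\exp\Bigl(-\sum_iu_ir_i^2\Bigr)dZ_m
=\Bigl(\prod_i\frac{\pi}{u_i}\Bigr)\frac{e^{-R^2/\sigma}}{\pi\sigma},
\qquad \sigma=\sum_i\frac1{u_i}.
\end{equation}
By (A4), $g_m=G^{m+1}e^{-\Lambda d_m}$ on the feasible region. Taking
every $u_i=\Lambda$ in (\ref{eq:gauss}) gives $\E(N_m)=\nu$ when
$D_m=\infty$.

For finite $D_m$, give $Z_m$ the probability density proportional to
$e^{-\Lambda d_m}$, and put $Y=\Lambda(d_m-R^2/(m+1))$. Then
$\E(N_m)=\nu\,\PP(Y\le y)$. Applying (\ref{eq:gauss}) with every
$u_i=(1+t)\Lambda$ gives $\E(e^{-tY})=(1+t)^{-m}$ for all $t>-1$. Thus
$Y$ is distributed as a sum of $m$ independent unit exponentials, and
$\PP(Y\le y)=1-e^{-y}\sum_{i<m}y^i/i!$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:retx}}\label{app:retx}

Write $p_i=g_0(r_i)$. A route can succeed only if, for some admissible
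assignment of one subslot to each hop, every hop can be decoded in its
subslot. There are $C$ assignments, and by (A4) each works with
probability $\prod_ip_i$. Hence $g_m\le C\prod_ip_i$, and
Lemma~\ref{lem:mean} gives $\E(N_m)\le C\nu$.

For the exact value, let $D_m=\infty$. We claim that
\begin{equation}\label{eq:poly}
g_m=\sum_{\mathbf n}(-1)^{|\mathbf n|-m-1}c_{\mathbf n}\prod_ip_i^{n_i}.
\end{equation}
For best effort, which includes single transmission, this is the
binomial expansion of $\prod_i\bigl(1-(1-p_i)^{k_i}\bigr)$.

For a total budget, let $j_i\ge1$ be the number of attempts used by hop
$i$. Then $g_m=\sum_{|\mathbf j|\le M}\prod_ip_i(1-p_i)^{j_i-1}$.
Expanding this gives (\ref{eq:poly}) with coefficient
\[
\sum_{|\mathbf j|\le M}\ \prod_i\binom{j_i-1}{n_i-1}
=\binom{M}{|\mathbf n|}.
\]
The last equality counts the subsets of $\{1,\dots,M\}$ of size
$|\mathbf n|$ according to the positions $j_1,\ j_1+j_2,\dots$ of their
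elements of rank $n_1,\ n_1+n_2,\dots$.

Integrating each term of (\ref{eq:poly}) by (\ref{eq:gauss}) with
$u_i=\Lambda n_i$, and multiplying by $\tilde\lambda^m$, yields
(\ref{eq:exact}). \hfill$\blacksquare$

\begin{thebibliography}{11}

\bibitem{CA} Y.~Chen and J.~G. Andrews, ``An upper bound on multi-hop
transmission capacity with dynamic routing selection,'' arXiv:1004.3714.

\bibitem{WYAV} S.~Weber, X.~Yang, J.~G. Andrews, and G.~de Veciana,
``Transmission capacity of wireless ad hoc networks with outage
constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~12, 2005.

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method},
3rd~ed. Wiley, 2008.

\bibitem{PS} F.~Pianoforte and M.~Schulte, ``Poisson approximation with
applications to stochastic geometry,'' arXiv:2104.02528.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson
Process}. Cambridge University Press, 2017.

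\bibitem{AB} R.~Arratia and P.~Baxendale, ``Bounded size bias coupling:
a Gamma function bound, and universal Dickman-function behavior,''
arXiv:1306.0157.

\bibitem{Sp} J.~Spencer, ``Counting extensions,'' \emph{J. Combin.
Theory Ser.~A}, vol.~55, 1990.

\bibitem{ET} P.~Erd\H{o}s and P.~Tetali, ``Representations of integers
as the sum of $k$ terms,'' \emph{Random Structures Algorithms}, vol.~1,
1990.

\bibitem{KK} A.~P. Kartun-Giles and S.~Kim, ``Counting $k$-hop paths in
the random connection model,'' arXiv:1704.06400.

\bibitem{Pr} N.~Privault, ``Moments of $k$-hop counts in the
random-connection model,'' arXiv:1904.09716.

\bibitem{BBM} F.~Baccelli, B.~B{\l}aszczyszyn, and P.~M\"uhlethaler,
``An Aloha protocol for multihop mobile wireless networks,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, 2006.

\end{thebibliography}

\end{document}
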